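\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The coloring theorem for boxes of unit volume]{A short proof of the coloring theorem for boxes of unit volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Erd\H{o}s and Graham, Kova\v{c} found a finite coloring of $\R^n$ in which no rectangular box of unit volume, of any dimension, has monochromatic vertices. We prove this theorem in half a page. A point $x$ is colored by the residues of the integers $\lfloor(w\cdot x)^m\rfloor$ for finitely many lattice vectors $w$ and exponents $m$, and the only tool is the formula for the $m$-th difference of $t^m$. A different choice of vectors $w$ removes the assumption that the edges are orthogonal and shows that $\exp(O(n^5\log n))$ colors suffice. As a complement, we deduce Kova\v{c}'s density theorems for right simplices and for large boxes from one short lemma, improving the exponent in the first of them from $1/(9m^2)$ to $1/3$.
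\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A basic question of \emph{Euclidean Ramsey theory}, going back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{Eetal}, is which point configurations survive every splitting of $\R^n$ into finitely many pieces. Graham \cite{Gra80} showed that right simplices of unit volume do, and Kova\v{c} \cite{Kov} showed that rectangular boxes of unit volume do not. The main purpose of this paper is to give a simpler proof of the latter result, stated below as Theorem~\ref{thm:boxes}. That proof occupies Section~\ref{sec:boxes}, which can be read on its own.

We use the following terms. A \emph{finite coloring} is a map into a finite set, its level sets are the \emph{color-classes}, and a set on which it is constant is \emph{monochromatic}. A coloring is \emph{measurable} if its classes are Lebesgue-measurable, and \emph{Jordan-measurable} if their boundaries are null sets. An \emph{$m$-box} in $\R^n$ is the set of $2^m$ points
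\begin{equation}\label{eq:box}
p+\sum_{j\in T}a_ju_j,\qquad T\subseteq\{1,\ldots,m\},
\end{equation}
where $p\in\R^n$, the vectors $u_1,\ldots,u_m$ are orthonormal, and $a_1,\ldots,a_m>0$. Its \emph{volume} is $a_1\cdots a_m$. We write $|A|$ for Lebesgue measure and $e_1,\ldots,e_n$ for the standard basis. The \emph{density} of $A$ in a cube $Q$ is $|A\cap Q|/|Q|$, and its \emph{upper Banach density} is
\[ \limsup_{R\to\infty}\,\sup_{x\in\R^n}R^{-n}\,|A\cap(x+[0,R]^n)|. \]

\subsection{Rectangles and rectangular boxes}
Graham's theorem led to the following question.

\begin{problem}[Erd\H{o}s and Graham \cite{EG80}]
Does every finite coloring of the plane have a color-class in which rectangles of all areas occur?
\end{problem}

Kova\v{c} answered it in the negative, first in the plane and then in all dimensions.

\begin{theorem}[Kova\v{c} {\cite[Theorem 3]{Kov}}]\label{thm:plane}
The plane has a Jordan-measurable $25$-coloring in which no $2$-box of area $1$ is monochromatic.
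\end{theorem}

\begin{theorem}[Kova\v{c} {\cite[Theorem 4]{Kov}}]\label{thm:boxes}
Each space $\R^n$ has a finite Jordan-measurable coloring in which no $m$-box of volume $1$ is monochromatic, for any $1\leq m\leq n$.
\end{theorem}

The original proof of Theorem~\ref{thm:plane} is already short. It colors $z\in\mathbb{C}$ by the position of $z^2$ in a square grid, and Hu and Liu \cite{HL} have since reached $21$ colors with a hexagonal grid. We do not improve on their number. This argument depends on complex multiplication, and the only proof of Theorem~\ref{thm:boxes} that we know of, the one in \cite[\S3]{Kov}, takes a different and longer route. Here both theorems come from the same observation about real numbers.

\subsection{Embeddings of hypercube graphs}
With a few more lines, that observation also handles edges that are not orthogonal.

\begin{theorem}\label{thm:cubes}
For all positive integers $m$ and $n$, the space $\R^n$ has a Jordan-measurable coloring with at most $(2mn)^{3m^2n^2}$ colors in which no set
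\[ \Big\{p+\sum_{j\in T}v_j : T\subseteq\{1,\ldots,m\}\Big\}\quad\text{with}\quad |v_1|\cdots|v_m|=1 \]
is monochromatic.
\end{theorem}

The existence of such a finite coloring for $n=2$ is \cite[Theorem 8]{Kov}. Whether a set of positive upper density can avoid these configurations in higher dimensions is marked as unknown in \cite[Table 1]{Kov}. Theorem~\ref{thm:cubes} shows that it can, because some color-class has positive upper density.

Superimposing the colorings for $m=1,\ldots,n$ gives Theorem~\ref{thm:boxes} with at most $(2n^2)^{3n^5}$ colors. For comparison, the construction in \cite[\S3]{Kov} uses $(3\cdot2^m)^L$ labels for each $m$, where $L$ is itself superexponential in $n$. Exponentially many colors are necessary already for $m=1$, by the work of Frankl and Wilson \cite{FW81}.

\subsection{Right simplices and large boxes}
The paper \cite{Kov} sets Theorem~\ref{thm:boxes} against two positive results. These also have short proofs, which are independent of the coloring arguments.

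\begin{theorem}\label{thm:simplices}
For each $m\geq2$ there is a constant $C_m>0$ such that the following hold whenever $n\geq m+1$.
\begin{itemize}
\item[(a)] For $R>1$, every measurable subset of $[0,R]^n$ of density at least $(C_m/\log R)^{1/3}$ contains the vertices of a right $m$-simplex of volume $1$.
\item[(b)] For $R\geq\exp(C_mr^3)$, every measurable $r$-coloring of $[0,R]^n$ has a class containing the vertices of such a simplex.
\end{itemize}
The $m$ perpendicular edges can be taken parallel to $e_1,\ldots,e_{m-1}$ and to a vector in $\operatorname{span}(e_m,e_{m+1})$.
\end{theorem}

This strengthens \cite[Theorem 1]{Kov}, which has $9m^2$ in place of $3$ in both parts. The harder case $m=n=2$, which our argument does not cover, was treated by Bulj and Kova\v{c} \cite{BK}, who obtained the density threshold $O((\log\log R/\log R)^{1/4})$.

\begin{theorem}[Kova\v{c} {\cite[Theorem 5]{Kov}}]\label{thm:large}
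Let $m\geq1$ and $n\geq m+1$. A measurable subset of $\R^n$ of positive upper Banach density contains $m$-boxes of all sufficiently large volumes, with edges directed as in Theorem~\ref{thm:simplices}. In particular, so does some class of every finite measurable coloring of $\R^n$.
\end{theorem}

\subsection{Paper outline and the main ideas}
Sections~\ref{sec:plane}--\ref{sec:cubes} contain the colorings. From \cite{Kov} we keep the basic plan: color by the values of polynomials modulo a constant, and examine their alternating sums over the vertices of a box. Colorings of this kind go back to \cite{Eetal}. The bookkeeping with integer parts is also familiar; see, for example, Currier, Moore, and Yip \cite{CMY}.

The simplification comes from the choice of polynomial. The proof in \cite[\S3]{Kov} uses $x_1\cdots x_m$. It first identifies the alternating sum as a permanent, through an extension of Ryser's formula to $m^2+m$ variables. It then estimates the $m!$ terms of this permanent for boxes that are nearly parallel to the axes, and finally covers $\mathrm{SO}(n)$ by finitely many small neighborhoods. We use $(w\cdot x)^m$ instead, which amounts to projecting the box onto a line. The alternating sum is then a single product, by a classical one-variable identity (applied to complex numbers in \cite[\S5]{Kov}). Thus there is no permanent and no perturbation estimate. All that is required of $w$ is that it be far from orthogonal to each edge, and rounding a multiple of $u_1+\cdots+u_m$ to the integer lattice achieves this with no covering of the rotation group.

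Sections~\ref{sec:harmonic}--\ref{sec:large} contain the density theorems. In \cite[\S\S8--9]{Kov} each of them is proved by splitting a multilinear counting form into three parts, and the second also needs a bound for an entangled singular integral. We fix all but one or two edges in advance, after which an $L^2$ estimate for circular means suffices. Section~\ref{sec:summary} summarizes the comparison.

\section{Rectangles: proof of Theorem \ref{thm:plane}}\label{sec:plane}
Two projections suffice in the plane. The following is a real-variable version of \cite[\S2]{Kov}, and it serves as a model for the next section.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $f_1(x,y)=3x^2$ and $f_2(x,y)=\frac32(x+y)^2$, and color each point by the pair
\[ \big(\lfloor f_1\rfloor \bmod 5,\ \lfloor f_2\rfloor \bmod 5\big). \]
The color is locally constant outside countably many lines, so the coloring is Jordan-measurable.

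A rectangle of area $1$ has vertices $p$, $p+u$, $p+u+v$, $p+v$, where $u=a(\cos\theta,\sin\theta)$ and $v=a^{-1}(-\sin\theta,\cos\theta)$. The sum
\[ f_i(p)-f_i(p+u)+f_i(p+u+v)-f_i(p+v) \]
equals $-3\sin2\theta$ for $i=1$ and $3\cos2\theta$ for $i=2$. For at least one $i$ its absolute value lies in $[3/\sqrt2,3]\subset[2,3]$. Replacing $f_i$ by $\lfloor f_i\rfloor$ changes the sum by less than $2$, and so produces an integer $N$ with $0<|N|<5$. If the four vertices had the same color, then $N$ would be divisible by $5$.
\end{proof}

\section{Rectangular boxes: proof of Theorem \ref{thm:boxes}}\label{sec:boxes}
We begin on the real line.

\begin{lemma}\label{lm:line}
Let $m,q$ be positive integers and let $t,h_1,\ldots,h_m\in\R$ satisfy
\[ 1\leq|h_1\cdots h_m|\leq\frac{q}{2\cdot m!}. \]
Then the integers $\big\lfloor(t+\sum_{j\in T}h_j)^m\big\rfloor$, $T\subseteq\{1,\ldots,m\}$, are not all congruent modulo $q$.
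\end{lemma}

\begin{proof}
If a polynomial $P(t)$ has leading term $ct^d$, with $d\geq1$, and $h\neq0$, then $P(t+h)-P(t)$ has leading term $cdh\,t^{d-1}$. Starting from $t^m$ and using $h=h_1,\ldots,h_m$ in turn, we get
\[ S:=\sum_{T}(-1)^{m-|T|}\Big(t+\sum_{j\in T}h_j\Big)^m=m!\,h_1\cdots h_m. \]
Let $N$ be the same sum with each $m$-th power replaced by its integer part. Each sign occurs $2^{m-1}$ times, so $|N-S|<2^{m-1}\leq m!\leq|S|$. Hence $0<|N|<2|S|\leq q$. If the integer parts were all congruent modulo $q$, then $q$ would divide $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boxes}]
Put $q=2\cdot n!\,(3n)^n$ and color $x\in\R^n$ by the finite list of residues
\begin{equation}\label{eq:coloring}
\big\lfloor(w\cdot x)^m\big\rfloor\bmod q,\qquad 1\leq m\leq n,\quad w\in\Z^n,\quad |w|\leq3n^2.
\end{equation}
The color is locally constant outside countably many hyperplanes, so the coloring is Jordan-measurable.

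Given a box \eqref{eq:box} with $a_1\cdots a_m=1$, let $w\in\Z^n$ be a lattice point nearest to $2n(u_1+\cdots+u_m)$. The two points are at most $\sqrt n/2\leq n$ apart, so
\[ |w|\leq3n^2\qquad\text{and}\qquad n\leq w\cdot u_j\leq3n\quad\text{for all }j. \]
At the vertices of the box, $w\cdot x$ takes the values $t+\sum_{j\in T}h_j$, where $t=w\cdot p$ and $h_j=a_j(w\cdot u_j)$. Since
\[ h_1\cdots h_m=(w\cdot u_1)\cdots(w\cdot u_m)\in[1,(3n)^n], \]
Lemma~\ref{lm:line} shows that the entry of \eqref{eq:coloring} indexed by $(m,w)$ is not constant on the box.
\end{proof}

\section{Hypercube graphs: proof of Theorem \ref{thm:cubes}}\label{sec:cubes}
Orthogonality was needed only to find $w$. Points of the moment curve serve the same purpose for arbitrary edges, and few of them are required.

\begin{proof}[Proof of Theorem \ref{thm:cubes}]
Put $K=mn$, $q=2\cdot m!\,K^{2K}$, and
\[ w_s=K^n(1,s,\ldots,s^{n-1})\quad\text{for }s=0,1,\ldots,K-1, \]
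so that $|w_s|\leq K^{2n}$. Color $x$ by the $K$ residues $\lfloor(w_s\cdot x)^m\rfloor\bmod q$. This coloring is Jordan-measurable as before, and it uses at most $q^K\leq(2K)^{3K^2}$ colors.

We claim that, for $v\neq0$, the inequality $|w_s\cdot v|<|v|$ holds for at most $n-1$ values of $s$. Suppose that it holds for distinct $s_1,\ldots,s_n$. Let $P$ be the polynomial of degree less than $n$ whose coefficient vector is $v$. Then $|P(s_i)|<K^{-n}|v|$, and Lagrange's formula gives
\[ P(X)=\sum_{i=1}^nP(s_i)\prod_{l\neq i}\frac{X-s_l}{s_i-s_l}. \]
The absolute values of the coefficients of the $i$-th product sum to at most $\prod_{l\neq i}(1+s_l)\leq K^{n-1}$. Therefore $|v|<nK^{-1}|v|\leq|v|$, which is absurd.

Now let $|v_1|\cdots|v_m|=1$. Since $m(n-1)<K$, some $s$ satisfies $|w_s\cdot v_j|\geq|v_j|$ for every $j$. The numbers $h_j=w_s\cdot v_j$ then obey $1\leq|h_1\cdots h_m|\leq K^{2K}$, and Lemma~\ref{lm:line} applies with $t=w_s\cdot p$.
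\end{proof}

\section{Notation and a lemma from harmonic analysis}\label{sec:harmonic}
Fix $m\geq1$ and $n\geq m+1$, and identify $\Pi=\operatorname{span}(e_m,e_{m+1})$ with $\R^2$. We write $X\lesssim Y$, or $Y\gtrsim X$, if $X\leq CY$ with a constant $C$ that depends only on $m$. A measurable subset of $[0,R]^n$ contains a Borel subset of $[0,R)^n$ of the same measure, and we pass to such a subset without comment.

Let $\sigma_\rho$ be the uniform probability measure on the circle $\{v\in\Pi:|v|=\rho\}$, and let $g_\rho(v)=\rho^{-2}e^{-\pi|v|^2/\rho^2}$ for $v\in\Pi$. Convolutions with $\sigma_\rho$ and $g_\rho$ are taken along planes parallel to $\Pi$. We use the classical decay estimate $|\widehat{\sigma_1}(\xi)|\lesssim|\xi|^{-1/2}$; see \cite[\S VIII.3]{St93}. Both $\widehat{\sigma_1}$ and the Gaussian $\widehat{g_1}$ are smooth and equal to $1$ at the origin, so
\begin{equation}\label{eq:decay}
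|\widehat{\sigma_1}(\xi)-\widehat{g_1}(\xi)|^2\lesssim\min\{|\xi|,|\xi|^{-1}\}.
\end{equation}

For a Borel set $A$ and a point $z$, consider the Borel sets
\begin{align*}
U_k(z)&=\{t>0: z+te_k\in A\text{ or }z-te_k\in A\},\qquad 1\leq k\leq m-1,\\
M(z)&=\{\rho>0:(\one_A*\sigma_\rho)(z)=0\}.
\end{align*}
If a radius $\rho$ is not in $M(z)$, then $z+v\in A$ for some $v\in\Pi$ of length $\rho$.

The next lemma finds one point for which every $U_k$ is large and $M$ is small. It combines two standard devices, maximal dyadic cubes and a square function for spherical means in the manner of Stein \cite{St76}. The use of Fourier decay across many scales to find distances in dense sets is due to Bourgain \cite{B86}.

\begin{lemma}\label{lm:pin}
Let $A\subseteq[0,R)^n$ be a Borel set of density $\delta>0$. Let $\nu$ be a Borel measure concentrated on $(0,R]$ with $\nu([\rho,2\rho))\leq1$ for all $\rho>0$. Then some $z\in A$ satisfies $\nu(M(z))\lesssim\delta^{-2}$ and
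\begin{equation}\label{eq:lines}
|U_k(z)\cap(0,t]|\geq\frac{\delta t}{8m}\quad\text{for all }1\leq k\leq m-1\text{ and }0<t\leq R.
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=\delta/(2m)$. By dyadic intervals and squares we mean those obtained from $[0,R)$ and $[0,R)^2$ by repeated halving. On each line parallel to $e_k$, call a dyadic interval \emph{sparse} if $A$ fills less than an $\eta$-fraction of it. The maximal sparse intervals are disjoint, so together they contain a part of $A$ of length at most $\eta R$. By Fubini's theorem, the points of $A$ that lie in a sparse interval in direction $e_k$ form a set of measure at most $\eta R^n$. The same holds for sparse dyadic squares in the planes parallel to $\Pi$. Deleting these $m$ exceptional sets leaves $A_0\subseteq A$ with $|A_0|\geq|A|/2$.

Let $z\in A_0$ and $0<t\leq R$. The dyadic interval through $z$ in direction $e_k$ with length in $(t/2,t]$ meets $A$ in length at least $\eta t/2$. At least half of this lies on one side of $z$, which gives \eqref{eq:lines}. Likewise, the dyadic square through $z$ with side in $(\rho/2,\rho]$ gives
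\begin{equation}\label{eq:gauss}
(\one_A*g_\rho)(z)\geq e^{-2\pi}\eta/4\quad\text{for all }0<\rho\leq R.
\end{equation}

Now set
\[ G(z)=\int\big|(\one_A*\sigma_\rho)(z)-(\one_A*g_\rho)(z)\big|^2\dd\nu(\rho). \]
Apply Plancherel's theorem in each plane parallel to $\Pi$, and use \eqref{eq:decay} on the ranges $2^j\leq\rho|\xi|<2^{j+1}$, each of which has $\nu$-measure at most $1$. This yields
\[ \int_{\R^n}G\leq|A|\sup_{\xi\neq0}\int|\widehat{\sigma_1}(\rho\xi)-\widehat{g_1}(\rho\xi)|^2\dd\nu(\rho)\lesssim|A|\sum_{j\in\Z}2^{-|j|}\lesssim|A_0|. \]
Hence $G(z)\lesssim1$ for some $z\in A_0$. On the other hand, \eqref{eq:gauss} gives $G(z)\gtrsim\delta^2\nu(M(z))$.
\end{proof}

\section{Right simplices: proof of Theorem \ref{thm:simplices}}\label{sec:simplices}
The right angle will be placed at the point supplied by Lemma~\ref{lm:pin}.

\begin{proof}[Proof of Theorem \ref{thm:simplices}]
Let $R>1$, and suppose that $A\subseteq[0,R)^n$ has density $\delta>0$ and contains no simplex of the required kind. It suffices to prove
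\begin{equation}\label{eq:goal}
\log R\lesssim\delta^{-3}.
\end{equation}
Indeed, this gives (a) for large $C_m$, and (b) follows by taking a class of density at least $1/r$.

Take $z$ from Lemma~\ref{lm:pin}, applied to the measure $\mathrm{d}\nu=\mathrm{d}\rho/\rho$ on $(0,R]$, and write $c=\delta/(8m)$. By \eqref{eq:lines} we can fix $t_k\in U_k(z)\cap[c/2,1]$ for $2\leq k\leq m-1$. Put $b=m!/(t_2\cdots t_{m-1})$, where an empty product is $1$. Then $b\geq1$ and $\log b\lesssim\delta^{-1}$, so we may assume that $b<R$.

For every $t\in U_1(z)\cap[b,R]$, the number $b/t\in(0,1]$ belongs to $M(z)$. Otherwise $A$ would contain, for suitable signs, the points
\[ z,\quad z\pm te_1,\quad z\pm t_2e_2,\quad\ldots,\quad z\pm t_{m-1}e_{m-1},\quad z+v, \]
with $v\in\Pi$ and $|v|=b/t$, and these span a right simplex of volume $1$. The map $t\mapsto b/t$ preserves the measure $\mathrm{d}t/t$, and $F(t)=|U_1(z)\cap(0,t]|$ satisfies $ct\leq F(t)\leq t$ on $(0,R]$. Integration by parts therefore gives
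\[ \delta^{-2}\gtrsim\nu(M(z))\geq\int_b^R\frac{F'(t)}{t}\dd t=\frac{F(R)}{R}-\frac{F(b)}{b}+\int_b^R\frac{F(t)}{t^2}\dd t\geq c\log\frac Rb-1, \]
and \eqref{eq:goal} follows.
\end{proof}

\section{Large rectangular boxes: proof of Theorem \ref{thm:large}}\label{sec:large}
The same $m-1$ edges can be used for all large volumes. What remains is a fibered form of the theorem of Furstenberg, Katznelson, and Weiss \cite{FKW} on large distances, which follows from Lemma~\ref{lm:pin}.

\begin{proof}[Proof of Theorem \ref{thm:large}]
We first recall Poincar\'e's recurrence argument. Let $B$ have upper Banach density $\beta>0$, let $e$ be a unit vector, and fix an integer $K>1/\beta$. Choose cubes with sides tending to infinity in which the density of $B$ tends to $\beta$. The densities of $B-e,\ldots,B-Ke$ in these cubes also tend to $\beta$. As $K\beta>1$, the densities of their pairwise intersections cannot all tend to $0$. Thus $B\cap(B-te)$ has positive upper Banach density for some positive integer $t$.

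Starting from the given set $A$ and using $e=e_1,\ldots,e_{m-1}$ in turn, we obtain positive integers $t_1,\ldots,t_{m-1}$ such that
\[ A'=\Big\{z: z+\sum_{k\in T}t_ke_k\in A\text{ for all }T\subseteq\{1,\ldots,m-1\}\Big\} \]
has positive upper Banach density, say $2\delta$. Two points $z,z+v\in A'$ with $v\in\Pi$ and $|v|=\rho>0$ produce a box in $A$ of volume $t_1\cdots t_{m-1}\rho$. So it is enough to find such a pair for every large $\rho$.

If this were impossible, there would be an infinite sequence of radii $\rho_j$, with $\rho_{j+1}\geq2\rho_j$, for which no such pair exists. Given $J$, choose a cube of side $R\geq\rho_J$ in which $A'$ has density at least $\delta$, and translate it to $[0,R)^n$. Apply Lemma~\ref{lm:pin} to the part of $A'$ in this cube, with $\nu$ the counting measure on $\{\rho_1,\ldots,\rho_J\}$. All these radii lie in $M(z)$, so $J\lesssim\delta^{-2}$. This is false for large $J$.

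The statement about colorings follows because upper Banach density is subadditive.
\end{proof}

\section{Tabular summary}\label{sec:summary}
Table~\ref{tab:summary} lists the ingredients of the earlier proofs next to those used here.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{0.2\linewidth}|p{0.35\linewidth}|p{0.33\linewidth}|}
\hline
configuration & in \cite{Kov} & here\\
\hline\hline
unit rectangles\newline (Theorem~\ref{thm:plane}) & complex squaring; $25$ colors & two projections; $25$ colors\\
\hline
unit boxes\newline (Theorem~\ref{thm:boxes}) & permanent identity, perturbation estimate, covering of $\mathrm{SO}(n)$ & Lemma~\ref{lm:line} and rounding; explicit coloring \eqref{eq:coloring}\\
\hline
hypercube graphs\newline (Theorem~\ref{thm:cubes}) & complex powers; $n=2$ & Lemma~\ref{lm:line} and interpolation; every $n$\\
\hline
right simplices\newline (Theorem~\ref{thm:simplices}) & three-part decomposition; exponent $1/(9m^2)$ & Lemma~\ref{lm:pin}; exponent $1/3$\\
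\hline
large boxes\newline (Theorem~\ref{thm:large}) & three-part decomposition, entangled singular integral & Lemma~\ref{lm:pin} and recurrence\\
\hline
\end{tabular}
\medskip
\caption{Comparison of the proofs.}\label{tab:summary}
\end{table}

\end{document}
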